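# Tropical Hurwitz numbers and the Galois group of the branch map

Claude

*Autonomous unpublished manuscript*

**Abstract** A *double Hurwitz number* is the degree of a branch map. Cavalieri, Johnson and Markwig computed it as a weighted count of *tropical covers*. We show that the same graphs govern the Galois theory of the branch map. Each graph carries explicit binomial equations. For well separated branch points in a complete non-archimedean field of characteristic 0, their solutions correspond Galois-equivariantly to the covers. For covers with monodromy group $S_d$, $d\ge5$, the Galois group of the branch map is generated by the Galois group of these equations and one or two alternating groups. This holds in every genus and for all pairs of profiles, with a single exception. The method also gives alternating monodromy for any target and any ramification, once there are five simple branch points.

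## 1 Introduction

Covers of $\mathbb P^1$ with prescribed ramification over $0$ and $\infty$, and simple ramification elsewhere, form a Hurwitz space. Recording the simple branch points defines the *branch map*, whose degree is a double Hurwitz number. Cavalieri, Johnson and Markwig [4, Theorem 5.28] proved that a tropical branch map has the same degree. Their theorem was extended to arbitrary targets and profiles in [3], and explained by tropicalizing admissible covers in [5].

The degree is the coarsest invariant of a finite map. One would also like to know over which fields the covers are defined, and how they are permuted when the branch points move. We extract both from the tropical covers.

We first replace the multiplicity of a tropical cover by a system of binomial equations. Theorem 3.3 identifies their solutions with the fiber of the branch map, as a Galois set. It allows edge weights divisible by the residue characteristic. In the tame case, equations of this shape are familiar from the deformation theory of admissible covers [9, 15] and from [2]. What we add here is their coefficients and the wild range.

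Our main theorem (Theorem 5.6 in Sect. 5.3) passes from this local description to the Galois group $G$ of the branch map over any field of characteristic 0. On covers with monodromy $S_d$, $d\ge 5$, it says that
$$G=A\cdot G^{\mathrm{trop}},$$
where $G^{\mathrm{trop}}$ is the Galois group of the binomial equations. In general $A$ is the alternating group of the fiber. If both profiles consist of distinct odd parts, the fiber has two halves and $A$ is the product of their alternating groups. For one problem, with nine solutions, $A$ is the Hessian group.

For simply branched covers this question was studied by Eisenbud, Elkies, Harris and Speiser [7]. In degrees 3 and 4 the groups are much smaller [1, 6]. Yu [16] studied the polynomial case. The closest general result is due to Roberts and Venkatesh [13]. They prove alternating or symmetric monodromy for a fixed group, provided that every local monodromy class occurs sufficiently often. Here the special profiles occur once, and the degree may be arbitrarily large compared with the number of branch points. We also prove such a result in the generality of [3, 5]: five simple branch points suffice, whatever the target and the other profiles (Theorem 4.9). Four do not.

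The idea is to study the half twist that exchanges two branch points. Its cycles on the fiber have length at most 3. We show that its 3-cycles are all equivalent and that they distinguish covers, which makes the action primitive. A theorem of Guest and Spiga [8], which depends on the classification of finite simple groups, then identifies the group.

Section 2 fixes notation, and Sect. 3 treats the tropical equations. Section 4 studies braids on an arbitrary target. In Sect. 5 we return to double Hurwitz numbers and prove the main theorem.

## 2 Covers and monodromy graphs

Fix a genus $g$ and partitions $\mu,\nu$ of $d$. Put $r=2g-2+\ell(\mu)+\ell(\nu)$. We assume $r\ge2$, as otherwise there is only one cover.

Let $K$ be a field of characteristic 0, and let $b=(b_1,\dots,b_r)$ be distinct elements of $K^*$. A *cover of type $(g,\mu,\nu)$* is a map $f:C\to\mathbb P^1$ over $\bar K$ from a smooth connected curve of genus $g$. It has profile $\mu$ over $0$, profile $\nu$ over $\infty$, and simple ramification over each $b_i$. The set of isomorphism classes of such covers is denoted $br^{-1}(b)$. The group $\mathrm{Gal}(\bar K/K)$ acts on it.

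**Definition 2.1** A *monodromy graph* $\Gamma$ is a connected graph with trivalent vertices $1,\dots,r$, placed from left to right, and positive integer edge weights $w(e)$. At each vertex, the weights on the left and on the right have equal sums. The left ends have weights $\mu$ and the right ends have weights $\nu$.

The group $\mathrm{Aut}(\Gamma)$ is generated by one involution for each *balanced fork* (two ends of equal weight at a vertex) and each *wiener* (two parallel edges of equal weight). By [4, Corollary 4.4],
$$\sum_{f\in br^{-1}(b)}\frac1{|\mathrm{Aut} f|}=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{e\text{ bounded}}w(e).\tag{1}$$
The right side is the degree of the tropical branch map.

**Definition 2.2** A cover is *primitive* if it is not of the form $h^k$ with $k>1$.

The normal subgroup of the monodromy group generated by the transpositions is the product of the symmetric groups of its orbits. If there are $k$ orbits, then $f$ is a $k$-th power. So a cover is primitive exactly when its monodromy group is $S_d$. If the parts of $\mu$ and $\nu$ have no common divisor, all covers are primitive.

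## 3 Tropical equations

**Definition 3.1** Let $e$ be an edge at a vertex $v$. Number the edges at $v$ as $e_1=e,e_2,e_3$, with $w(e_2)\le w(e_3)$. Put $w_j=w(e_j)$ if $e_j$ lies to the left of $v$, and $w_j=-w(e_j)$ otherwise. Set
$$\kappa_{v,e}=(-w_3/w_2)^{w_2}.$$
The *tropical equations* of $\Gamma$ have one unknown $q_e$ for each bounded edge $e$. If $e$ joins $u<v$, its equation is
$$q_e^{\,w(e)}=\frac{\kappa_{u,e}\,b_u}{\kappa_{v,e}\,b_v}.\tag{2}$$
Let $X_\Gamma$ be the set of solutions over $\bar K$.

The group $\mathrm{Aut}(\Gamma)$ acts on $X_\Gamma$. At each vertex of a fork or wiener, the corresponding involution changes the sign of the unknown on the third edge, if that edge is bounded. For a wiener it also exchanges the unknowns on the two parallel edges.

*Example 3.2* For $g=0$, $\mu=(4,1)$ and $\nu=(3,2)$ there are three graphs. Their equations are
$$q^5=-\frac{9b_1}{b_2},\qquad q^2=\frac{b_1}{12b_2},\qquad q=\frac{27b_1}{128b_2}.$$

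**Theorem 3.3** *Let $K$ be a complete non-archimedean field of characteristic 0, and put $\eta=\min_{1\le m\le d}|m|^d$. If $|b_i|<\eta^2|b_{i+1}|$ for all $i$, there is a $\mathrm{Gal}(\bar K/K)$-equivariant bijection*
$$\bigsqcup_\Gamma X_\Gamma/\mathrm{Aut}(\Gamma)\longrightarrow br^{-1}(b).$$
*It identifies the stabilizer of a solution with the automorphism group of its cover.*

Note that $\eta=1$ if the residue characteristic is 0 or greater than $d$.

*Proof* We construct a cover for each vertex, glue these covers, and count.

Let $L_v\subset\mathbb P^2$ be the line $\sum w_jy_j=0$, and let $\phi_v=\prod y_j^{w_j}$. This function has order $w_j$ at the point $y_j=0$. Its only other critical point is $(1:1:1)$, which is simple and has value 1.

Put $z=y_1/y_3$ and $\xi=w_1z/w_3$, so that the three special points are $\xi=0,-1,\infty$. Then
$$\phi_v=\kappa_{v,e}\,\zeta_{v,e}^{\,w_1},\qquad \zeta_{v,e}=z(1+\xi)^{w_2/w_1}.$$
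The series $\zeta_{v,e}$ is a coordinate on the disc $|\xi|<\varrho$. Here $\varrho=1$ if $|w_2|\le|w_1|$. Otherwise $\varrho=|w_1/w_2|\,|p|^{1/(p-1)}$, where $p$ is the residue characteristic.

Let $\epsilon$ be the sign of $w_1$. Then $\phi_v^\epsilon$ maps this disc onto the disc of radius $\varrho^{w(e)}\prod_j|w_j|^{-\epsilon w_j}$. The largest of the $|w_j|$ occurs at least twice, so this radius is:

- $1$, if the $|w_j|$ are all equal;
- $|p|^{w(e)/(p-1)}$, if $|w_1|$ is smaller than the other two;
- $|w_j/w_1|^{-\epsilon w_j}$, if some other $|w_j|$ is smaller than the other two.

In each case it is at least $\eta$. Let $D_{v,e}$ be the subdisc on which $|\phi_v^\epsilon|<\eta$.

Now let $q\in X_\Gamma$, and put $f=b_v\phi_v$ on $L_v$. For each edge $e$ joining $u<v$, remove the disc $|f|\ge\eta|b_v|$ from $D_{u,e}$ and the disc $|f|\le|b_u|/\eta$ from $D_{v,e}$. Identify the two remaining annuli by $\zeta_{u,e}\zeta_{v,e}=q_e$. By (2), the functions $f$ agree there.

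We obtain a smooth proper connected rigid curve with a meromorphic function. By rigid GAGA and the Riemann–Hurwitz formula, this is a cover of type $(g,\mu,\nu)$. The construction commutes with $\mathrm{Gal}(\bar K/K)$.

The components of the cover over the annulus $|b_i|/\eta<|t|<\eta|b_{i+1}|$ correspond to the edges passing between $i$ and $i+1$. Over $|b_{v-1}|/\eta<|t|<\eta|b_{v+1}|$, with $b_0=0$ and $b_{r+1}=\infty$, one component is the piece of $L_v$ containing the critical point. The others are annuli. Hence the cover determines $\Gamma$.

An isomorphism between two of our covers therefore induces an automorphism of $\Gamma$ and of each piece. It multiplies the coordinates $\zeta$ by roots of unity, so it extends to an automorphism of $(L_v,\phi_v)$. This is either the identity or, when $w_2=w_3$, the exchange of $y_2$ and $y_3$. That exchange negates $\zeta_{v,e_1}$ and swaps the other two coordinates. So the isomorphisms between our covers are exactly those given by the action of $\mathrm{Aut}(\Gamma)$.

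The weighted number of covers constructed is thus the right side of (1). By (1), there are no others. □

## 4 Braids on an arbitrary target

### 4.1 Half twists

Let $\Sigma$ be a compact Riemann surface with finitely many points removed. Choose $b_1,\dots,b_r\in\Sigma$ and put $\Sigma^\circ=\Sigma\setminus\{b_1,\dots,b_r\}$. From now on $d\ge5$.

Let $\mathcal X$ be the finite set of degree $d$ covers of $\Sigma^\circ$ with monodromy group $S_d$ and a transposition around each $b_i$. The monodromy at the punctures of $\Sigma$ is arbitrary. The braid group $B$ of $r$ points in $\Sigma$ acts on $\mathcal X$.

A *path* is a generically immersed path in $\Sigma^\circ$ from some $b_i$ to some $b_j$. It is *open* if $i\ne j$, and an embedded open path is an *arc*. Each arc defines a half twist in $B$. Let $B'$ be the subgroup generated by the half twists, and $N$ the subgroup generated by their squares. Then $B/N=\pi_1(\Sigma)\wr S_r$.

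**Definition 4.1** A *packet* is an orbit of $B'$ on $\mathcal X$. Given $x\in\mathcal X$, transport along a path lets us compare the transpositions at its two ends. The path *meets* if their supports intersect. It is *odd* if the supports share exactly one sheet.

The half twist $s$ along an arc acts by the Hurwitz move $(\tau,\tau')\mapsto(\tau',\tau'\tau\tau')$. If the arc is not odd, then $s^2x=x$, and even $sx=x$ if $\tau=\tau'$.

If the arc is odd, the cycle of $s$ through $x$ has length exactly 3. Otherwise some permutation would rotate the three sheets involved and commute with the monodromy away from the arc. Its orbits would be blocks for $S_d$. Thus $s^6$ acts trivially, and *$s^2$ moves $x$ if and only if its arc is odd for $x$.*

Let $D\subset\Sigma$ be a disc with a base point $*$ on its boundary. A *basis* of $D$ is a system of disjoint embedded paths in $D$ from $*$ to the points $b_i\in D$. It gives transpositions $\tau_1,\dots,\tau_m$, and $\omega=\tau_m\cdots\tau_1$ is the boundary monodromy.

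Call $D$ a *$k$-disc* if these transpositions form a tree on a set $Z$ of $k$ sheets. Then $\omega$ is a $k$-cycle. By the classical transitivity of Hurwitz moves on its minimal factorizations, every factorization of $\omega$ into $k-1$ transpositions comes from a basis.

**Lemma 4.2** *For each $x\in\mathcal X$, any two of the $b_i$ are joined by an odd arc. There is a $k$-disc whenever $2\le k\le\min(6,d,r+1)$.*

*Proof* Let $D$ be a $k$-disc with $k\le5$ and $k<d$, and let $b$ be one of the points outside $D$. The monodromy group $H$ of $\Sigma^\circ\setminus D$ is transitive, since it contains $\omega$.

Let $H'$ be the normal closure in $H$ of the transposition at $b$. It is generated by the transpositions of embedded paths from $*$ to $b$ outside $D$. Indeed, sliding the last self-crossing of a path across $b$ conjugates its transposition by that of another path with fewer crossings.

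If one of these generators moves exactly one sheet of $Z$, we can enlarge $D$ to a $(k+1)$-disc. Otherwise $Z$ is a union of orbits of $H'$. These orbits are blocks for $H$, of a common size at least 2. They are not blocks for $S_d$, so $Z$ is not a single orbit. This is impossible if $k$ is prime. In particular, $k=2$ gives the first assertion.

Suppose it happens for $k=4$. Then $H$ commutes with the involution $\iota$ whose orbits are the blocks, and $\iota|_Z=\omega^2$. Some embedded path to $b$ has a diagonal of the 4-cycle $\omega$ as its transposition. Enlarge $D$ along this path to a disc $D^+$. Its boundary monodromy has two cycles on $Z$.

Choose a side $\tau$ of $\omega$ that joins these two cycles. It occurs in a basis of $D$, and hence it occurs first in some basis of $D^+$. The other three transpositions of that basis multiply to a 4-cycle, so they give a new 4-disc.

If the new disc cannot be enlarged using the point with transposition $\tau$, we get a second involution $\iota'$, which has $\tau$ as a cycle. Both involutions commute with the monodromy outside $D^+$, and $Z$ is an orbit of $\langle\iota,\iota'\rangle$. The orbits of this group are then blocks for $S_d$, a contradiction. □

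**Lemma 4.3** *Let $r\ge3$ and let $O$ be a packet. Then $B'$ is transitive on the pairs consisting of a cover in $O$ and an isotopy class of arcs that is odd for it.*

*Proof* Fix $x\in O$. First take two odd arcs that share one endpoint and are otherwise disjoint. Their half twists $\sigma_1,\sigma_2$ generate the braid group of a disc with three points, and $\sigma_1\sigma_2$ conjugates $\sigma_1$ to $\sigma_2$.

The triples of transpositions of $x$ and of $\sigma_1\sigma_2x$ have the same product $\omega$. They generate the same group, $S_3$ or $S_4$. In both triples the last two entries multiply to a 3-cycle.

The centralizer of $\sigma_2$ is transitive on such triples. To see this, note that the first entry is a side of the 4-cycle $\omega$ in the case of $S_4$, and a transposition other than $\omega$ in the case of $S_3$. The full twist acts as conjugation by $\omega^{\pm1}$ and permutes these choices transitively. Finally, $\sigma_2$ permutes the three factorizations of the 3-cycle. So our two arcs are equivalent.

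Next let $c$ join $b_1$ to $b_2$ and let $a$ join $b_1$ to $b_3$, both odd. We induct on the number of their crossings. Take the crossing nearest to $b_2$ along $c$. Let $a_2$ follow $a$ from $b_3$ to this crossing, and then follow $c$ to $b_2$.

If $a_2$ is odd, it is equivalent to $a$ by the first step and to $c$ by induction. If not, the full twist along $a_2$ fixes $x$. This twist or its inverse slides $a$ across $b_2$, removing a crossing.

By Lemma 4.2, any two odd arcs are connected by a chain of odd arcs in which neighbours share exactly one endpoint. □

### 4.2 From arcs to all paths

Fix a disc $D$ containing at least two of the $b_i$, and consider paths with both ends in $D$.

Suppose $\gamma$ and $\gamma'$ differ only by passing on opposite sides of a point $b_i\in D$. Breaking them at that point gives two paths $\alpha$ and $\beta$. We call these four paths *related*. Writing $[\gamma]\in\mathbb F_2$ for the indicator of being odd, we have
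$$[\gamma]=[\gamma']+[\alpha][\beta].\tag{3}$$
This is the Picard–Lefschetz formula, in the form of the relation in Ng's cord ring [11].

Let $\lambda$ be a loop at $*$ outside $D$. Orient it so that it leaves $*$ on the side of the first path of a basis.

- A *$\lambda$-path* runs from the first point of some basis to $*$, then along $\lambda$, and then to another point of that basis.
- A *$\lambda$-loop* runs from a point of some basis to $*$, then along $\lambda^{\pm1}$, and then back the same way.

A $\lambda$-path has no more self-crossings than $\lambda$.

**Lemma 4.4** *Let $\mathcal G$ be a set of paths, closed under homotopy and reversal. Assume that:*

(i) *$\mathcal G$ contains all arcs;*

(ii) *$\mathcal G$ contains $\gamma$ whenever it contains related paths $\gamma',\alpha,\beta$;*

(iii) *for each $\lambda$, if $\mathcal G$ contains all $\lambda$-paths, then it contains all $\lambda$-loops.*

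*Then $\mathcal G$ contains all paths with ends in $D$.*

*Proof* We induct on the number $n$ of self-crossings. For an open path with $n>0$, slide the last crossing across the endpoint. The three related paths have fewer crossings, so (ii) applies.

For a closed path at $b_i$, use an isotopy that expands a small disc around $b_i$ onto $D$. It turns the path into a $\lambda$-loop, where $\lambda$ has $n$ crossings. This loop lies in $\mathcal G$ by (iii). During the isotopy the path passes over the other points of $D$ finitely often. At each passage the two pieces are open paths with at most $n$ crossings, so (ii) applies. □

**Lemma 4.5** *If $r\ge3$ or $\Sigma=\mathbb C^*$, then $N$ is transitive on each packet.*

*Proof* Let $S\subset B$ be the stabilizer of an orbit $Nx$. It contains the half twist along every arc that meets.

Use a spanning tree of odd arcs to assign to each path a class in $\pi=\pi_1(\Sigma)$, so that $S/N$ contains $S_r$. The half twist along an arc of class $h$ lies in $S$ exactly when $(h,h^{-1},1,\dots,1)\in S/N$.

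These elements $h$ form a subgroup $\pi'$. This is clear if $\pi$ is abelian. If $r\geq3$, it holds because conjugation by $(h',1,h'^{-1},1,\dots,1)$ multiplies the class of a half twist between $b_1$ and $b_2$ by $h'$.

Apply Lemma 4.4 to a 3-disc and to the set of paths that either do not meet or have class in $\pi'$. Condition (ii) holds: if $\gamma$ meets, then either $\gamma'$ meets or both $\alpha$ and $\beta$ do.

For (iii), suppose that a $\lambda$-loop meets. Then $\lambda u=v$ for some $u,v\in Z$. One of the three factorizations of $\omega$ has $u$ in the support of $\tau_1$ and $v$ in the support of $\tau_2$. So some $\lambda$-path meets.

Hence every meeting path with ends in $D$ has class in $\pi'$. Every class contains such a path, because the kernel of $\pi_1(\Sigma^\circ)\to\pi$ maps onto $S_d$. Thus $\pi'=\pi$ and $S\supset B'$. □

**Lemma 4.6** *If $r\ge5$, two covers $x,y\in\mathcal X$ with the same odd arcs are equal.*

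*Proof* Put $k=\min(d,6)$. Take a $k$-disc $D$ for $x$, with a basis whose transpositions are $(1\,2),(2\,3),\dots,(k-1\ k)$. No two of these have the same parities with the others. So the corresponding transpositions of $y$ are distinct and also form a path. We relabel the sheets of $y$ so that they agree with those of $x$.

Suppose $d=5$, and let $b$ be a point outside $D$. A transposition in $S_5$ is determined by its parities with the four transpositions above. So every embedded path from $*$ to $b$ outside $D$ gives the same transposition for $x$ and $y$. By sliding crossings, the same is true for all such paths.

All ten transpositions arise in this way, since the monodromy outside $D$ contains a 5-cycle and a transposition. Each loop outside $D$ conjugates them in the same way for $x$ and for $y$. Hence $x=y$.

Suppose $d\ge6$. Let $\mathcal G$ be the set of paths with the same parity for $x$ and $y$. It satisfies (i), and it satisfies (ii) by (3).

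For (iii), let $Q$ be the endomorphism of $\mathbb F_2^Z$ given by $\lambda_x+\lambda_y$ followed by restriction to $Z$. For $u\in Z$, choose a basis with $\tau_1=(\omega^{-1}u\ \ u)$. The other transpositions form a tree on $Z\setminus\{u\}$.

If all $\lambda$-paths lie in $\mathcal G$, then $Q(e_{\omega^{-1}u}+e_u)$ is constant on these five sheets. It has at most four non-zero entries, so it is a multiple of $e_u$. These six vectors add up to zero, so they all vanish. Thus the columns of $Q$ are equal. Each row has at most two non-zero entries, so $Q=0$. This proves (iii).

By Lemma 4.4, all paths lie in $\mathcal G$. Hence $Q=0$ for every $\lambda$. A sheet of $Z$ therefore has the same stabilizer in $\pi_1(\Sigma^\circ\setminus D)$ for $x$ and $y$. Both actions are transitive, so the covers are isomorphic outside $D$. The isomorphism is the identity on $Z$, so it extends over $D$. □

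### 4.3 Alternating groups

We use the following theorem [8, Theorem 1.1]. Suppose that a finite primitive group $H$ contains an element with no cycle of length equal to its order. Then
$$\mathrm{Alt}(m)^l\le H\le S_m\wr S_l$$
for some $m\ge5$ and $l\geq1$. The action is the product action on $\Delta^l$, where $\Delta$ is the set of $k$-subsets of $\{1,\dots,m\}$ for some $k$.

**Lemma 4.7** *Suppose a primitive group $H$ contains an element that has cycles of lengths 2 and 3 and none longer. Then $H$ is as above with $k=1$, and every such element lies in a single factor $S_m$.*

*Proof* Such an element $s$ has order 6, so the theorem applies. The elements $s^2$ and $s^3$ are non-trivial and have disjoint supports.

Suppose one of them moves the $i$-th coordinate to another. Then it fixes at most one point on each line in direction $i$. The other element fixes all but at most one point of every such line, and so it is trivial. Hence both lie in $S_m^l$. Since their supports are disjoint, they lie in the same single factor.

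In that factor $s$ has a 6-cycle, or both a 2-cycle and a 3-cycle. If $2\le k\le m-2$, some $k$-subset then has an orbit of length 6. So we may take $k=1$. □

**Lemma 4.8** *Let $r\ge3$, and let $O$ be a packet whose covers are distinguished by their odd arcs. Then $B'$ is primitive on $O$. If some half twist has a 2-cycle on $O$, then $N$ induces $\mathrm{Alt}(O)$. Such a 2-cycle exists if $r\ge4$.*

*Proof* Consider a system of blocks. By Lemma 4.3, the half twist along an odd arc of $x$ moves the block of $x$ either always or never.

In the first case the block lies in a 3-cycle. So covers in the same block have the same odd arcs, and the blocks are single covers. In the second case $N$ fixes every block, so there is only one block by Lemma 4.5.

All half twists are conjugate in $B$. They are even conjugate in $B'$, because $B/B'$ is generated by the motions of one point away from a given arc. So if one half twist has a 2-cycle on $O$, Lemma 4.7 applies to all of them. It follows that $B'$ acts through $S_m^l$, and then, by conjugacy, through a single factor. Transitivity gives $l=1$. The image of $N$ is a non-trivial normal subgroup generated by elements of order 3, so it is $\mathrm{Alt}(O)$.

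If $r\ge4$, take a 5-disc with transpositions $(1\,2),(3\,4),(2\,3),(4\,5)$. No permutation exchanges the first two and fixes the last. So the half twist exchanging the first two has a 2-cycle. □

**Theorem 4.9** *If $d\ge5$ and $r\ge5$, then $N$ acts on $\mathcal X$ as $\prod_O\mathrm{Alt}(O)$, where $O$ runs over all packets.*

*Proof* By Lemmas 4.6 and 4.8, the image of $N$ is a subdirect product of the non-abelian simple groups $\mathrm{Alt}(O)$. If it is not the full product, it identifies two factors by an isomorphism $\mathrm{Alt}(O)\to\mathrm{Alt}(O')$.

This isomorphism is induced by a bijection $O\to O'$. Indeed, the only other possibility is an exceptional isomorphism with $|O|=6$. That would turn a half twist of cycle type $(3,2,1)$ on $O$ into a 6-cycle on $O'$.

Covers matched by the bijection have the same stabilizer in $N$, and hence the same odd arcs. This contradicts Lemma 4.6. □

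*Remark 4.10* The theorem fails for $r=4$, because of Richelot's duality for triples of quadrics. Let $Q=(Q_1,Q_2,Q_3)$ be general quadratic polynomials, let $R=Q\times Q'$, and let $(w_j)=(1,2,-3)$. Put
$$f=\prod Q_j^{w_j},\qquad f^*=\prod(w_j/R_j)^{w_j}.$$
At each of the four zeros of $d\log f$, the vector $(w_j/Q_j)$ is orthogonal to $Q$ and $Q'$, so it is proportional to $R$. Since $Q\cdot R'=0$, the function $f^*$ has a critical point there, with the same value. So $f\mapsto f^*$ commutes with all braids. It takes type $(0,(2,2,1,1),(3,3))$ to type $(0,(3,3),(2,2,1,1))$.

## 5 The Galois group of the branch map

### 5.1 Braids and monodromy graphs

Let $\Sigma=\mathbb C^*$ and $0<b_1<\dots<b_r$. Let $X\subset\mathcal X$ be the set of primitive covers of type $(g,\mu,\nu)$, which we assume is non-empty.

A cover is a sequence of permutations $\rho_0,\dots,\rho_r$, up to conjugation, with $\rho_i=\tau_i\rho_{i-1}$ for transpositions $\tau_i$. The cycles of $\rho_i$ are the edges of its monodromy graph between $i$ and $i+1$.

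Let $\sigma_i$ be the half twist exchanging $b_i$ and $b_{i+1}$. Let $T_i$ be the braid that carries $b_1,\dots,b_i$ once around $0$. It conjugates $\rho_0,\dots,\rho_i$ by $\rho_i$. The group $B$ is the Artin group of type $B_r$ on $T_1,\sigma_1,\dots,\sigma_{r-1}$.

In genus 0 we write covers as $f=\lambda\prod(z-a_j)^{w_j}$, where $(w_j)=(\mu,-\nu)$.

The next lemma is essentially due to Wajnryb [14]. We prove it in the form we need, with $0$ and $\infty$ fixed.

**Lemma 5.1** *$B$ is transitive on $X$.*

*Proof* The genus 0 covers of a given type form an irreducible family, whether or not they are primitive.

A cover of type $(1,(d),(d))$ has divisor $d(P-Q)$. Those for which $P-Q$ has order $d/k$ form an irreducible family, since the modular curve $Y_1(d/k)$ is irreducible. This family contains the cover with $\rho_0:u\mapsto u+1$ on $\mathbb Z/d$ and $\tau_1=\tau_2=(0\ k)$.

Now let $g\geq1$. Use Hurwitz moves to bring to the front $\ell(\mu)-1$ transpositions that join the cycles of $\rho_0$. From the rest, bring to the back $\ell(\nu)-1$ transpositions that join the cycles of $\rho_r$. The $2g$ transpositions in between lead from a $d$-cycle to a $d$-cycle.

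The first of these is a cut, and a later one rejoins the two cycles. Make these two neighbours, and then make them equal by the genus 1 case. Repeating this gives a genus 0 cover together with $g$ pairs $(\tau,\tau)$.

A pair can be moved to any position without changing anything else. It can likewise be conjugated by $\rho_0$ or by any of the other transpositions. So we can bring the genus 0 cover to a fixed form that passes through $u\mapsto u+1$, and put all pairs at that place.

Let the first pair have transposition $(u\ v)$. The group generated by $\rho_0$ and the remaining transpositions contains the symmetric groups of the residue classes modulo some $k\mid d$. By primitivity, $k$ is prime to $v-u$. So by conjugating we can make $v-u$ a unit modulo $d$.

The genus 1 case now turns this pair into $(0\ 1)$, and a power of the preceding $T_i$ restores the genus 0 cover. All other pairs can then be conjugated to $(0\ 1)$. □

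**Lemma 5.2** *If $\mu$ and $\nu$ each consist of distinct odd parts, then $X$ has two packets $X_\pm$, which are exchanged by $T_1$. Otherwise $X$ is a single packet.*

*Proof* The group $B'$ is the kernel of the winding number $W$ of $b_1\cdots b_r$, and $W(T_i)=i$. So the number $c$ of packets divides the winding number of any braid that fixes a cover.

Suppose $\mu$ and $\nu$ have distinct odd parts. Then each of the two conjugacy classes splits into two classes of $A_d$, which we label by signs. The product of the signs of $\rho_0$ and $\rho_r$ is an invariant of the cover. It is preserved by the $\sigma_i$ and reversed by $T_1$, so $c$ is even.

It remains to show that $c\mid2$, and that $c=2$ forces distinct odd parts.

In genus 0, a resultant computation gives
$$\prod_i b_i=\pm\lambda^r\prod_j w_j^{w_j}\prod_{i<j}(a_i-a_j)^{w_i+w_j}.$$
Moving $a_i$ around $a_j$ shows that $c\mid w_i+w_j$. If $w_i=w_j$, exchanging them shows that $c\mid w_i$. The claim follows, as the $w_j$ have no common divisor.

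Let $g\ge1$. A cover whose graph has an edge of weight 1 is primitive. So there are primitive covers with the following first vertices.

- A part $m>1$ of $\mu$ is cut into $1$ and $m-1$. Then $T_1^{m-1}$ fixes the cover.
- Two parts $m,m'$ of $\mu$ are joined. Then $T_1^{m+m'}$ fixes the cover, and so does $T_1^m$ if $m=m'$.

If $\mu=(d)$, we also have a primitive cover with $\rho_2=\rho_0$, which is fixed by $T_2^d$. Hence $c\mid2$, and $c=2$ forces $\mu$ to have distinct odd parts. The same holds for $\nu$. □

**Lemma 5.3** *Two covers $x,y\in X$ with the same odd arcs are equal.*

*Proof* By Lemma 4.6 we may assume $r\le4$. Let $\delta_i\in\mathbb F_2^d$ be the indicator vector of the support of $\tau_i$, so that $\tau_iv=v+\langle\delta_i,v\rangle\delta_i$. By Lemma 4.2, after applying a braid we have $\langle\delta_i,\delta_{i+1}\rangle=1$ for all $i$.

Let $L$ be the lower unitriangular matrix with $L_{ij}=\langle\delta_i,\delta_j\rangle$ for $i>j$. Define a matrix over $\mathbb F_2[[t]]$ by
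$$M_{ij}=L_{ij}+\sum_{n\ge1}\langle\delta_i,\rho_0^n\delta_j\rangle\,t^n .$$
Let $E$ be the matrix with columns $\delta_i$. The usual formula for a product of transvections reads $\tau_r\cdots\tau_1=1+EL^{-1}E^T$. It gives
$$\det M=\frac{\det(1-t\rho_r)}{\det(1-t\rho_0)},$$
which depends only on $\mu$ and $\nu$.

Since $\rho_1=\tau_1\rho_0$ is a rank one perturbation of $\rho_0$, for $j>1$ we have
$$\sum_{n\ge0}\langle\delta_j,\rho_1^n\delta_1\rangle t^n=\frac{M_{j1}}{M_{11}},\qquad \sum_{n\ge1}\langle\delta_j,\rho_1^{-n}\delta_1\rangle t^n=\frac{M_{1j}}{M_{11}}.$$
The coefficients on the left are parities of arcs, as one sees by applying powers of $T_1$. So the first row and column of $M^y$ are those of $M^x$ multiplied by some $\theta_1\in1+t\mathbb F_2[[t]]$.

Regard $M$ as a bilinear form. The braid $\sigma_i$ acts on it by the change of basis
$$(e_i,e_{i+1})\mapsto(e_{i+1},\ e_i+\langle\delta_i,\delta_{i+1}\rangle e_{i+1}),$$
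which is the same for $x$ and $y$. Moving $\tau_i$ to the front, we find that the $i$-th row and column are multiplied by some $\theta_i$.

The entries $M_{i+1,i}$ are units, so all $\theta_i$ are equal to one series $\theta$. Comparing determinants gives $\theta^r=1$, and hence $\theta=1$.

Thus the vectors $\rho_0^n\delta_i$ have the same Gram matrix for $x$ and $y$. By primitivity they span the space of vectors of even weight. So the two monodromy representations on this space modulo its radical are isomorphic.

For $d\ge5$, the group $S_d$ acts faithfully on this quotient. Hence $x$ and $y$ differ by an automorphism of $S_d$. This automorphism preserves transpositions, so it is inner. □

Call the type *Hessian* if $g=0$ and $\{\mu,\nu\}=\{(2,2,2),(3,3)\}$.

**Lemma 5.4** *Some half twist has a 2-cycle on $X$ in each of the following cases:*

(a) *$r=3$ and the type is not Hessian;*

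(b) *$r=2$, $g=0$, $\mu\ne\nu$, and neither partition has a repeated part.*

*Proof* We may assume $\ell(\mu)\ge\ell(\nu)$. Draw a transposition as a chord of a $d$-cycle. Two chords of lengths $a$ and $a'$ can be rotated to be disjoint and non-crossing if $a+a'\le d-2$.

Suppose $g=0$ and $\nu=(d)$. Let $a<a'$ be the smallest and largest parts of $\mu$. Then $a+a'\le d-2$, and we can take such chords of $\rho_r$ as $\tau_r$ and $\tau_{r-1}$. Exchanging them changes the cycle type of $\rho_{r-1}$.

In the other cases let $a$ be the smallest part of $\mu$. Let $a'$ be the smallest part of $\nu$ if $g=0$, and let $a'=1$ if $g=1$. The inequality $a+a'\le d-2$ holds for these reasons:

- if $g=1$, because $d\ge5$;
- if $\ell(\mu)=3$, because $a\le d/3$ and $a'\le d/2$ leave only the Hessian type as an exception;
- in case (b), because $a$ and $a'$ are distinct and less than $d/2$.

Take a graph in which a join $(a,d-a)\to(d)$ is followed by a cut $(d)\to(a',d-a')$. Choose the two chords disjoint and non-crossing. Exchanging them puts the cut first, which changes the graph. □

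### 5.2 Two simple branch points

**Lemma 5.5** *If $r=2$, then $N$ induces the alternating group on each packet of $X$.*

*Proof* Write $\sigma=\sigma_1$, $T=T_1$ and $s_n=T^{-n}\sigma T^n$. Since $(\sigma T)^2$ is central, any two consecutive $s_n$ generate $B'$.

In each genus we first take a system of blocks for $B$ on $X$, of size greater than 1, and show that the blocks are unions of packets. Then the stabilizer of a packet acts primitively on it. It suffices to show that this action contains the alternating group for one packet. The image of $N$ is then a non-trivial normal subgroup generated by elements of order 3.

*Genus 0.* The 3-cycles of $\sigma$ correspond to covers with one triple point. Placing this point at $\infty$ gives the equations
$$\sum w_ja_j=\sum w_ja_j^2=0.$$
Modulo translations, the solutions form the two isotropic lines of a non-degenerate quadratic plane. So $\sigma$ has at most two 3-cycles.

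There is only one 3-cycle if $w_i=w_j$ for some $i\neq j$, because the reflection exchanging $a_i$ and $a_j$ exchanges the lines. There is also only one if $\mu=\nu$, because the $a_j$ are not distinct on one of the lines.

If $\sigma$ had a 3-cycle on the set of blocks, then all its 3-cycles on $X$ would lie over that one. Covers in the same block would then have the same odd arcs, contradicting Lemma 5.3. So $N$ fixes all blocks, and they are unions of packets by Lemma 4.5.

Suppose there are two packets and $\mu\ne\nu$. Exchanging $0$ and $\infty$ if necessary, take a cover $x$ that starts with a join. The arc of $\sigma$ meets for two covers $T^nx$ and $T^{n+a}x$, where $a$ is a part of $\mu$. It is odd for both, since $\tau_1=\tau_2$ would force $\mu=\nu$. As $a$ is odd, each packet contains exactly one 3-cycle of $\sigma$.

Whenever a packet contains exactly one 3-cycle of $\sigma$, the element $\sigma^2$ acts on it as a 3-cycle. Jordan's theorem on primitive groups containing a 3-cycle then applies.

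In the remaining cases $X$ is a packet and Lemma 5.4(b) applies. In Lemma 4.7 we have $l=1$, because $\sigma^2$ moves at most six covers.

*Genus 1.* Here $\mu=\nu=(d)$. Let $x$ be the cover in which $\rho_1$ fixes a sheet $\infty$ and acts by $u\mapsto u+1$ on $\mathbb Z/(d-1)$, with $\tau_1=\tau_2=(\infty\ 0)$. It is fixed by $s_0$ and $T^{d-1}$. The arc of $s_n$ is odd for $x$ when $d-1\nmid n$. Direct computation shows that $\sigma Tx=T^{-1}x$, and that $\sigma T^mx$ has edge weights $(m,d-m)$ for $0<m<d-1$.

Let $S$ be the stabilizer of the block of $x$, and suppose that $S\not\supset B'$. The set $U=\{n:s_n\notin S\}$ has period $d-1$. It omits $0$ and contains at least one of any two consecutive integers. In particular it contains $\pm1$.

The block contains a cover $y$ with edge weights $2\le a\le a'$. Indeed, any other member has the form $T^mx$ with $0<m<d-1$. Then $m\notin U$, so $2\le m\le d-3$, and we can take $y=\sigma T^mx$.

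For $n\in U$, the block lies in a 3-cycle of $s_n$, so the arc of $s_n$ is odd for $y$. This means that $n$ lies in exactly one of two fixed residue classes, $P$ modulo $a$ and $P'$ modulo $a'$. So each of the progressions $\pm1+(d-1)\mathbb Z$ either lies in one of $P,P'$ and misses the other, or is split by them into two halves.

We have $(d-1)/2<a'<d-1$. Hence neither progression lies in $P'$.

A split requires $a$ and $a'$ to divide $2(d-1)$ but not $d-1$. This forces $3a'=2(d-1)$ and $a\mid6$, and so $(a,a')=(6,10)$. But then $U$ has density less than $1/2$.

So both progressions lie in $P$, and $a=2$. Then $a'=d-2$ is prime to $d-1$, so $P'$ meets both progressions. This contradiction shows that $S\supset B'$.

If $d=5$, the packets have five elements by (1), and Jordan's theorem applies.

Let $d\ge6$. The covers $Tx$ and $T^2x$ show that $\sigma$ has a 3-cycle on each packet. It also has a 2-cycle on each packet. To see this, take the primitive cover $z$ with $\rho_0:u\mapsto u+1$ on $\mathbb Z/d$, $\tau_1=(1\,4)$ and $\tau_2=(0\,2)$. Then $\sigma$ changes its graph, which settles the case of even $d$.

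For odd $d$, the two transpositions of $T^nz$ are disjoint outside one residue class modulo 3 and one modulo $d-3$. So they are disjoint for values of $n$ of both parities. They cannot be exchanged by a power of $\rho_0$, which has odd order.

By Lemma 4.7, each of $s_0$ and $s_1$ acts on the packet of $x$ through a single factor. Together they act transitively, so they would commute if $l>1$. But $s_0$ fixes $x$ and moves $s_1x=T^{-2}x$. Hence $l=1$. □

### 5.3 The main theorem

Let $\Bbbk$ be a field of characteristic 0, and let $F=\Bbbk(b_1,\dots,b_r)$ be the field of rational functions. Give $F$ an absolute value that is trivial on $\Bbbk$, with $|b_1|<\dots<|b_r|$ multiplicatively independent. Let $K$ be the completion.

The solutions of (2) lie in the field $F_\infty$ obtained by adjoining $\bar\Bbbk$ and all roots of the $b_i$. The absolute value extends uniquely to $F_\infty$. Hence
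$$\mathrm{Gal}(\bar K/K)\to\mathrm{Gal}(F_\infty/F)\quad\text{is surjective.}\tag{4}$$
So the tropical equations have the same Galois group over $F$ and over $K$. By Theorem 3.3, this group permutes the set $X\subset br^{-1}(b)$ of primitive covers. Let $G^{\mathrm{trop}}$ be its image in $\mathrm{Sym}(X)$.

**Theorem 5.6** *Let $d\ge5$ and $r\ge2$, and let $G$ be the image of $\mathrm{Gal}(\bar F/F)$ in $\mathrm{Sym}(X)$. Then*
$$G=A\cdot G^{\mathrm{trop}},$$
*where $A$ is the following normal subgroup:*

(a) *$\mathrm{Alt}(X_+)\times\mathrm{Alt}(X_-)$, if $\mu$ and $\nu$ each consist of distinct odd parts;*

(b) *the Hessian group $\mathbb F_3^2\rtimes SL_2(\mathbb F_3)$, acting on nine covers, if $g=0$ and $\{\mu,\nu\}=\{(2,2,2),(3,3)\}$;*

(c) *$\mathrm{Alt}(X)$ in all other cases.*

*In case (c), $G$ is the symmetric group if $G^{\mathrm{trop}}$ contains an odd permutation, and the alternating group otherwise.*

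*Proof* Let $A$ be the image of $\mathrm{Gal}(\bar F/F_\infty)$. Then $G=A\cdot G^{\mathrm{trop}}$ by (4) and Theorem 3.3.

The group $A$ can be computed over $\mathbb C$. After adjoining $m$-th roots of the $b_i$, the Galois group is the image of the pure braids whose winding numbers around $0$ are all divisible by $m$. These braids are generated by $N$ and the $T_i^m$. Taking $m$ sufficiently divisible, we see that $A$ is the image of $N$.

Suppose the type is not Hessian. Then $N$ induces the alternating group on each packet. This follows from Lemmas 4.8, 5.3 and 5.4 if $r\ge3$, and from Lemma 5.5 if $r=2$. With Lemma 5.2, this proves (c).

In case (a), the two packets are independent by the proof of Theorem 4.9, with Lemma 5.3 in place of Lemma 4.6. That proof applies if some half twist has both a 2-cycle and a 3-cycle on a packet. It also applies if the packets have odd size at least 5. The latter covers the cases in which we used Jordan's theorem: by (1), the packet size there is the largest part of $\mu$ and $\nu$ in genus 0, and 5 in genus 1.

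Finally, let $\mu=(2,2,2)$ and $\nu=(3,3)$. There are three graphs:

| Type of $\rho_1$ | Type of $\rho_2$ | Number of covers |
|---|---|---|
| $(4,2)$ | $(6)$ | 6 |
| $(4,2)$ | $(3,2,1)$ | 2 |
| $(2,2,1,1)$ | $(3,2,1)$ | 1 |

In each case $\rho_1^2$ commutes with $\tau_1$, so $T_1^2$ acts trivially. The transpositions $\tau_1$ and $\tau_2$ can be disjoint only for the first graph. There $\rho_2^3$ exchanges them and commutes with $\tau_3$. So $\sigma_1^3$ acts trivially.

Hence $B$ acts through the Shephard group $2[4]3[3]3=G_{26}$. The quotient of this group by its centre is the Hessian group (see [10, 12]). The action is primitive by Lemmas 4.8 and 5.3, so the centre acts trivially.

Every proper quotient of the Hessian group has order dividing 24, and so cannot act transitively on nine points. Thus the image of $B$ is the Hessian group. The subgroup $A$ contains the $\sigma_i$, so it has index at most 2. The Hessian group has no subgroup of index 2, which proves (b). □

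*Example 5.7* In Example 3.2, the group $G^{\mathrm{trop}}$ contains a transposition. So $G=S_8$ for every $\Bbbk$.

For $g=0$ and $\mu=\nu=(3,2)$, the tropical equations have degrees 5 and 1. The discriminant of $q^5-c$ is 5 times a square. So $G=A_6$ if $\sqrt5\in\Bbbk$, and $G=S_6$ otherwise.

*Remark 5.8* An imprimitive cover has the form $h^k$, where $h$ is primitive of type $(g,\mu/k,\nu/k)$ and is branched over $k$-th roots of the $b_i$. Theorem 5.6 applies to $h$ when $d/k\ge5$. For $d\le4$ the formula $G=A\cdot G^{\mathrm{trop}}$ still holds, with $A$ the image of $N$. We do not compute $A$ in those degrees, where it need not be alternating [1, 6].
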